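\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Nos\'e thermostats and Stirling's formula]{Nos\'e Thermostats on the $n$-Torus and Stirling's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butler showed that the Nos\'e-thermostated free particle on a flat $n$-torus is Kolmogorov and iso-energetically non-degenerate near its thermostatic equilibria. This note gives a short proof that uses no normal form: the Laplace transform of the thermostat's action is a Gamma function, and both determinants are read off from Stirling's formula. The same transform yields non-degeneracy wherever the momentum is non-zero. It also yields Butler's theorems on variable-mass thermostats, including some masses that the original argument misses.
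\end{abstract}

\maketitle

\section{Introduction}

Nos\'e \cite{Nose} models the contact of a mechanical system $H(q,p)$ with a heat bath at temperature $T$ by the Hamiltonian
\begin{equation}\label{eq:nose}
F=H(q,p/s)+\tfrac12\,\Omega_T(s)\,p_s^2+T\ln s,\qquad s>0 .
\end{equation}
Boltzmann's constant and the number $n$ of degrees of freedom have been absorbed into $T$. In the Nos\'e thermostat proper, $\Omega_T=1/M$ for a constant mass $M>0$. A general positive function $\Omega_T$ defines a \emph{variable-mass}, or \emph{Nos\'e-like}, thermostat. A \emph{thermostatic equilibrium} is a point at which $\dot s=\dot p_s=0$.

Invariant tori prevent such a system from being ergodic. Legoll, Luskin \& Moeckel found them in the weakly coupled harmonic oscillator \cite{LLM}. Butler found them at high temperature, for one degree of freedom in \cite{B1} and on flat $n$-tori in \cite{B2}, and later treated weakly coupled integrable systems \cite{B3}. The tori of \cite{B2} are obtained by applying KAM theory to four non-degeneracy theorems. Those four theorems are reproved here.

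\subsection{Two non-degeneracy conditions}

Write an integrable Hamiltonian as a function of its actions, and let $\omega$ be the gradient of this function. The Hamiltonian is \emph{Kolmogorov} (resp.\ \emph{iso-energetically}) \emph{non-degenerate} at points where the first (resp.\ second) of the determinants
\begin{equation}\label{eq:dets}
\det d\omega,\qquad\qquad \det\begin{bmatrix} d\omega&\omega\\ \omega^{\top}&0\end{bmatrix}
\end{equation}
is non-zero. Neither condition is affected by an invertible affine change of the actions or of the energy. The action $I$ of the thermostat vanishes at the thermostatic equilibria. As in \cite{B2}, non-degeneracy at those points refers to the values of \eqref{eq:dets} at $I=0$.

\subsection{The Thermostated Free Particle}

Throughout, $|\cdot|$ is a flat metric on $\T^n=\R^n/\Z^n$, given by an inner product on $\R^n$, and $V\in C^r(\T^n)$ with $r>2n+2$. Let $F_\varepsilon$ be the Hamiltonian \eqref{eq:nose} built from
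\[
H_\varepsilon(q,p)=\tfrac12|p|^2+\varepsilon V(q).
\]
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{B2}}]\label{thm:1}
For the Nos\'e thermostat with any $M,T>0$, the Hamiltonian $F_0$ satisfies both non-degeneracy conditions on an open neighbourhood of its set of thermostatic equilibria.
\end{theorem}

The proof in \cite{B2} composes two canonical transformations. The generating function of the second is found, together with a normal form of degree four, by undetermined coefficients. The proof below evaluates one Euler integral instead. Its outside inputs are Watson's lemma and Stirling's formula. A separate argument, Proposition~\ref{prop:global}, shows that the neighbourhood can be taken to be all of $\{p\neq0\}$.

For $n=1$, $F_0$ is the central force problem with logarithmic potential \cite{B1}, and several of the ideas used here come from the literature on central forces. Testing non-degeneracy on the radial action is classical; see Rioseco \& Sarbach \cite{RS}, whose examples include the logarithmic potential. Boscaggin, Dambrosio \& Feltrin \cite[Remark 4.3]{BDF} use scaling to derive non-degeneracy for that potential from the monotonicity of the apsidal angle. This monotonicity is a theorem of Castelli \cite{C}, with a long and partly computer-assisted proof. The shorter method of Rojas \cite{R} does not cover the logarithm. Touma \& Tremaine \cite{TT} expand the apsidal angle by a Mellin transform in the angular momentum, which at fixed energy amounts to the Laplace transform used below. No result of these papers is assumed.

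\subsection{The high-temperature limit}

A rescaling of $s$, recalled in section~\ref{sec:rescaled}, turns the inverse temperature into the small parameter.

\begin{theorem}[{\cite[Theorem 1.2]{B2}}]\label{thm:2}
Fix $M>0$ and let $H=\frac12|p|^2+V(q)$. As $T\to\infty$, the rescaled Nos\'e-thermostated Hamiltonian converges in $C^r$ to an integrable limit. This limit satisfies both non-degeneracy conditions on a neighbourhood of its thermostatic equilibria.
\end{theorem}

Theorems \ref{thm:1} and \ref{thm:2} are proved in section~\ref{sec:nose}.

\subsection{Variable-Mass Thermostats}

For a general mass, the determinants may vanish at the equilibria themselves, and the conclusion is adjusted accordingly.

\begin{theorem}[{\cite[Theorem 1.3]{B2}}]\label{thm:3}
Fix $T>0$ and $\Omega_T\in C^r(\R^+,\R^+)$. Then $F_0$ satisfies both non-degeneracy conditions on an open set that has every thermostatic equilibrium in its closure.
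\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{B2}}]\label{thm:4}
Let $H=\frac12|p|^2+V(q)$, and suppose that $R_T(\sigma)=\Omega_T(\sigma/\sqrt T)$ has a limit in $C^r(\R^+,\R^+)$ as $T\to\infty$. Then the rescaled thermostated Hamiltonian converges, in $C^r$ on compact sets, to an integrable limit for which the conclusion of Theorem~\ref{thm:3} holds.
\end{theorem}

These are proved in section~\ref{sec:variable} by showing that the first two Taylor coefficients of a determinant cannot both vanish on an interval of equilibria. That strategy is familiar from proofs of Bertrand's theorem, and Bambusi, Fus\`e \& Sansottera \cite{BFS} use it for the iso-energetic determinant of a central force. Remark~\ref{rem:gap} compares it with the argument of \cite{B2}.

\section{Terminology and Notation}

Subscripts that are variables denote partial derivatives, and $d^2$ denotes the Hessian. The Laplace transform is $\widehat A(\lambda)=\int_0^\infty e^{-\lambda h}A(h)\,dh$.

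\emph{Watson's lemma} \cite[\S2.3(ii)]{DLMF} says that if $A$ is smooth on $[0,\infty)$ and grows at most exponentially, then $\widehat A(\lambda)\sim\sum_{j\ge0}A^{(j)}(0)\lambda^{-j-1}$ as $\lambda\to+\infty$. \emph{Stirling's formula} \cite[5.11.8]{DLMF} says that, for fixed real $t$ and $z\to+\infty$,
\begin{equation}\label{eq:stirling}
\ln\frac{\Gamma(z+t)}{\sqrt{2\pi}\,z^{z+t-1/2}e^{-z}}
=\frac{t^2-t+\frac16}{2z}-\frac{t(t-\frac12)(t-1)}{6z^2}+O(z^{-3}).
\end{equation}

It is easier to compute the action as a function of the energy than the reverse, so we restate \eqref{eq:dets} in those terms.

\begin{lemma}\label{lem:dets}
Let $S(E,\mu)$ be $C^2$, with $\mu>0$ and $S_ES_\mu\ne0$, and let $E=G(I,\mu)$ be the solution of $I=S(E,\mu)$. The Hamiltonian $G(I,|p|)$, with actions $(I,p)\in\R\times\R^n$, is Kolmogorov non-degenerate iff $\det d^2S\neq0$. It is iso-energetically non-degenerate iff $S_{\mu\mu}\ne0$.
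\end{lemma}

\begin{proof}
Choose orthonormal coordinates in which $p=(\mu,0,\dots,0)$. The gradient is then $(dG,0)$, and the Hessian is the direct sum of $d^2G$ and $G_\mu/\mu$ times an identity matrix. Since $G_\mu=-S_\mu/S_E\neq0$, we may assume that $n=1$. Differentiating $G(S(E,\mu),\mu)=E$ once and twice gives
\[
dG\,L=(1,0),\qquad L^{\top}\,d^2G\,L=-\frac{d^2S}{S_E},\qquad
\text{where } L=\begin{bmatrix}S_E&S_\mu\\0&1\end{bmatrix}.
\]
As $\det L=S_E$, the determinants \eqref{eq:dets} equal $S_E^{-4}\det d^2S$ and $S_E^{-3}S_{\mu\mu}$.
\end{proof}

\section{The Rescaled Thermostat}\label{sec:rescaled}

Following \cite{B2}, make the canonical substitution $s=\sigma/\sqrt T$, $p_s=\sqrt T\,\Sigma$. With $R_T(\sigma)=\Omega_T(\sigma/\sqrt T)$, it gives
\begin{equation}\label{eq:rescale}
\frac{F_\varepsilon}{T}+\frac{\ln T}{2}=K_{R_T}+\frac{\varepsilon}{T}V(q),
\qquad
K_R=\frac{|p|^2}{2\sigma^2}+\tfrac12R(\sigma)\Sigma^2+\ln\sigma .
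\end{equation}
We call $K_{R_T}+\varepsilon V/T$ the \emph{rescaled Hamiltonian}. All four theorems are thus statements about $K_R$ for a positive $C^r$ function $R$.

The momentum $p$ is conserved by $K_R$. For $p\ne0$, put $\mu=|p|=e^{\ell}$ and $\sigma=e^{\ell+x}$. Let $E$ be the value of $K_R$, and put $h=E-\frac12-\ln\mu$. Then
\[
h=\tfrac12R(\sigma)\Sigma^2+U(x),\qquad U(x)=x+\tfrac12(e^{-2x}-1).
\]
The function $U$ is strictly convex, tends to $+\infty$ at both ends, and equals $x^2+O(x^3)$ at the origin. So $h\geq0$, and $\{h=0\}=\{\Sigma=0,\ \sigma=|p|\}$ is exactly the set of thermostatic equilibria. For $h>0$, the orbit in the $(\sigma,\Sigma)$-plane is a closed curve. The actions of $K_R$ are $p$ and
\begin{equation}\label{eq:action}
I(h,\ell)=\frac1{2\pi}\oint\Sigma\,d\sigma
=\frac2\pi\int_{U\le h}\sqrt{h-U(x)}\;f(\ell+x)\,dx,
\end{equation}
where $f(y)=e^y/\sqrt{2R(e^y)}$. Let $S(E,\mu)=I(E-\frac12-\ln\mu,\ln\mu)$.

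To see how $I$ behaves at $h=0$, let $x(u)$ be the increasing analytic diffeomorphism of $\R$ with $U(x(u))=u^2$. It has $x(0)=0$ and $x'(0)=1$. Put $g(u,\ell)=f(\ell+x(u))\,x'(u)$. Differentiating \eqref{eq:action} and substituting $u=\sqrt h\cos\theta$ gives
\begin{equation}\label{eq:period}
I_h=\frac1\pi\int_0^\pi g(\sqrt h\cos\theta,\ell)\,d\theta,\qquad I(0,\ell)=0 .
\end{equation}
If $f$ is analytic, the odd powers of $\sqrt h$ integrate to zero, so $I$ extends analytically across $h=0$.

Finally, $S_E>0>S_\mu$, as Lemma~\ref{lem:dets} requires. For $h>0$ this follows by differentiating \eqref{eq:action} at fixed $\sigma$, since the radicand is $E-\ln\sigma-\mu^2/(2\sigma^2)$. At $h=0$, \eqref{eq:period} gives $S_E=-\mu S_\mu=f(\ell)$.

\section{The Nos\'e Thermostat}\label{sec:nose}

When $f(y)=e^{ky}$ with $k\in\R$, the action is $\mu^kA_k(h)$, where
\[
A_k(h)=\frac2\pi\int_{U\le h}\sqrt{h-U(x)}\;e^{kx}\,dx .
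\]
Theorem~\ref{thm:1} needs only $A_1'(0)$ and $A_1''(0)$. The other values in the next lemma come from the same computation and are used in section~\ref{sec:variable}.

\begin{lemma}\label{lem:gamma}
For $\lambda=2z>\max(k,0)$,
\begin{equation}\label{eq:gamma}
\lambda^2\widehat{A_k}(\lambda)=\frac{\Gamma(z-k/2)}{\sqrt{2\pi}\,z^{z-k/2-1/2}e^{-z}} .
\end{equation}
Consequently $A_k(0)=0$, $A_k'(0)=1$, $A_k''(0)=a(k)$ and $A_k'''(0)=b(k)$, where
\begin{equation}\label{eq:ab}
a(k)=\frac{k^2}4+\frac k2+\frac16,\qquad
b(k)=\frac{a(k)^2}{2}+\frac{k(k+1)(k+2)}{12}.
\end{equation}
\end{lemma}

\begin{proof}
Integrate first in $h$, using $\int_U^\infty e^{-\lambda h}\sqrt{h-U}\,dh=\frac12\sqrt\pi\,\lambda^{-3/2}e^{-\lambda U}$. Then substitute $v=ze^{-2x}$:
\[
\lambda^2\widehat{A_k}(\lambda)
=\sqrt{\frac\lambda\pi}\int_{\R}e^{kx-\lambda U(x)}\,dx
=\sqrt{\frac z{2\pi}}\;e^z z^{k/2-z}\int_0^\infty v^{z-k/2-1}e^{-v}\,dv .
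\]
This is \eqref{eq:gamma}. By \eqref{eq:stirling} with $t=-k/2$, it equals
\[
\exp\Big(\frac{a(k)}\lambda+\frac{k(k+1)(k+2)}{12\lambda^2}+O(\lambda^{-3})\Big)
=1+\frac{a(k)}\lambda+\frac{b(k)}{\lambda^2}+O(\lambda^{-3}).
\]
The function $A_k$ is analytic on $[0,\infty)$. It grows at most exponentially because $|x|\le U(x)+\frac12$. Watson's lemma now identifies its derivatives at $0$.
\end{proof}

\subsection{Constant Temperature Thermostat}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By \eqref{eq:rescale}, it suffices to treat $K_R$ with $R=1/M$. Here $f(y)=ce^y$ with $c=\sqrt{M/2}$. Writing $A=A_1$ and $\Theta=A'-A$, we have
\[
S=c\mu\,A(E-\tfrac12-\ln\mu),\qquad S_E=c\mu A'(h),\qquad S_\mu=-c\,\Theta(h).
\]
Differentiating again gives
\begin{equation}\label{eq:both}
S_{\mu\mu}=\frac c\mu\,\Theta',\qquad
\det d^2S=c^2\big(A''\Theta'-\Theta'^{\,2}\big)=c^2A'\,\Theta' .
\end{equation}
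Since $A'>0$, Lemma~\ref{lem:dets} shows that each non-degeneracy condition is equivalent to $\Theta'(h)\ne0$. By Lemma~\ref{lem:gamma},
\[
\Theta'(0)=a(1)-1=-\tfrac1{12}.
\]
So for some $\delta>0$ both conditions hold on $\{p\neq0,\ h<\delta\}$. This is an open neighbourhood of the set of thermostatic equilibria.
\end{proof}

\subsection{The High-Temperature Limit}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By \eqref{eq:rescale} with $\varepsilon=1$, the rescaled Hamiltonian is $K_{1/M}+V/T$. Its limit is the Hamiltonian $K_{1/M}$ just treated.
\end{proof}

\subsection{Far from Equilibrium}

The four theorems do not depend on this subsection. It replaces Stirling's formula by Binet's exact one \cite[\S12.31]{WW}: for $z>0$,
\[
J(z):=\ln\frac{\Gamma(z)}{\sqrt{2\pi}\,z^{z-1/2}e^{-z}}
=\int_0^\infty\Big(\frac12\coth\frac t2-\frac1t\Big)e^{-zt}\,\frac{dt}t .
\]

\begin{proposition}\label{prop:global}
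$\Theta'(h)<0$ for all $h\ge0$. Hence the neighbourhoods in Theorems \ref{thm:1} and \ref{thm:2} can be taken to be $\{p\ne0\}$.
\end{proposition}

\begin{proof}
Let
\[
\phi(h)=\frac1{2h^2}\Big(1-\frac h{\sinh h}\Big),\qquad \phi(0)=\frac1{12}.
\]
This function is positive, bounded and continuous, and $h^2\phi(h)$ is increasing. Since $\coth(h/2)-\coth h=1/\sinh h$, we have $J(z)-J(2z)=\widehat\phi(2z)$. The duplication formula $\Gamma(z)\Gamma(z+\frac12)=2^{1-2z}\sqrt\pi\,\Gamma(2z)$ therefore gives
\begin{equation}\label{eq:binet}
\frac{\Gamma(z+\frac12)}{\sqrt{2\pi}\,z^ze^{-z}}=e^{-\widehat\phi(2z)},\qquad z>0.
\end{equation}
Letting $z\to0$ shows that $\int_0^\infty\phi=\frac12\ln2$. For large $\lambda=2z$, \eqref{eq:gamma} shows that $\lambda\widehat\Theta=\lambda(\lambda-1)\widehat A$ is the left side of \eqref{eq:binet}. Thus $\lambda\widehat\Theta=e^{-\widehat\phi}$.

Let $*$ denote convolution on $[0,\infty)$. From $h^2\le2t^2+2(h-t)^2$ and symmetry,
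\[
h^2(\phi*\phi)(h)\le4\int_0^ht^2\phi(t)\,\phi(h-t)\,dt\le4h^2\phi(h)\int_0^\infty\phi .
\]
Hence $\phi*\phi\le(2\ln2)\phi$, and so $\phi^{*(m+1)}\le(2\ln2)\,\phi^{*m}$ for all $m\ge1$. In the alternating series
\[
\rho=\phi-\frac{\phi^{*2}}{2!}+\frac{\phi^{*3}}{3!}-\cdots
\]
the size of each term is therefore at most $\ln 2<1$ times that of the one before. So the series converges uniformly, $\rho\ge(1-\ln2)\phi>0$, and $\widehat\rho=1-e^{-\widehat\phi}$. Uniqueness of the Laplace transform gives $\Theta(h)=1-\int_0^h\rho$, whence $\Theta'=-\rho<0$. The last assertion follows from \eqref{eq:both}.
\end{proof}

\begin{remark}
For $n=M=1$, the apsidal angle of the logarithmic potential is $-\pi S_\mu=\pi\Theta/\sqrt2$. The proposition thus reproves Castelli's monotonicity theorem \cite{C} by hand.
\end{remark}

\section{Nos\'e-like Thermostats}\label{sec:variable}

\subsection{Constant Temperature Thermostats}

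Now let $R$ be any positive $C^r$ function. Since $r>4$, $f$ is $C^4$. Differentiate \eqref{eq:period} in $h$ and integrate by parts in $\theta$, and then do so again:
\[
I_{hh}=\frac1{2\pi}\int_0^\pi g_{uu}\sin^2\theta\,d\theta,\qquad
I_{hhh}=\frac1{12\pi}\int_0^\pi g_{uuuu}\sin^4\theta\,d\theta .
\]
Here the derivatives of $g$ are evaluated at $(\sqrt h\cos\theta,\ell)$. Differentiation in $\ell$ simply replaces $f$ by $f'$. So $I$ is $C^3$ on $\{h\ge0\}$, and moreover:
\begin{itemize}
\item[($\dagger$)] at $h=0$, each derivative of $I$ of order at most $3$ is a linear combination of $f(\ell),\dots,f^{(4)}(\ell)$, with coefficients independent of $f$ and $\ell$.
\end{itemize}
The coefficients are determined by the cases $f(y)=e^{ky}$. By Lemma~\ref{lem:gamma},
\begin{equation}\label{eq:jet}
I=0,\qquad I_h=f,\qquad I_{hh}=\tfrac14f''+\tfrac12f'+\tfrac16f\qquad\text{at }h=0.
\end{equation}

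In the variables $(h,\ell)$, the operator $\partial_E$ becomes $\partial_h$, and $\mu\partial_\mu$ becomes $D=\partial_\ell-\partial_h$. By Lemma~\ref{lem:dets}, the functions to be studied are
\begin{equation}\label{eq:Delta}
\Delta_1=\mu^2S_{\mu\mu}=D^2I-DI,\qquad
\Delta_2=\mu^2\det d^2S=I_{hh}\Delta_1-(DI_h)^2 .
\end{equation}
Both are $C^1$ on $\{h\ge0\}$. At $h=0$, \eqref{eq:jet} gives $\Delta_1=I_{hh}-2f'+f$ and $\Delta_2=fI_{hh}-f'^{\,2}$. In terms of $\kappa=f'/f$, this reads
\begin{equation}\label{eq:riccati}
\Delta_j(0,\ell)=f^{\,j}\,\big(\tfrac14\kappa'+Q_j(\kappa)\big),\qquad j=1,2,
\end{equation}
where
\begin{align*}
Q_1(k)&=a(k)-2k+1, &&\text{with roots } 3\pm\tfrac13\sqrt{39},\\
Q_2(k)&=a(k)-k^2, &&\text{with roots } \tfrac13(1\pm\sqrt3).
\end{align*}

\begin{lemma}\label{lem:nowhere}
For $j=1,2$, the closed set $Z_j=\{\ell:\Delta_j(0,\ell)=\partial_h\Delta_j(0,\ell)=0\}$ has empty interior.
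\end{lemma}

\begin{proof}
We first show that $Z_j$ is empty when $f(y)=e^{ky}$. In this case \eqref{eq:Delta} becomes
\begin{align*}
\Delta_1&=e^{k\ell}\big(A_k''-(2k-1)A_k'+k(k-1)A_k\big),\\
\Delta_2&=e^{2k\ell}\big(A_k'A_k''-k^2A_k'^{\,2}+k(k-1)A_kA_k''\big).
\end{align*}
If $Z_1\ne\emptyset$, then $a(k)=2k-1$ and $b(k)=3k^2-3k+1$. If $Z_2\neq\emptyset$, then $a(k)=k^2$ and $b(k)=k^3$. Inserting these values into the relation $12b=6a^2+k(k+1)(k+2)$ from \eqref{eq:ab} gives, respectively,
\[
(k-1)(k^2-8k+6)=0,\qquad\qquad k(k-1)(6k^2-5k-2)=0 .
\]
The first equation has roots $1$ and $4\pm\sqrt{10}$. The second has roots $0$, $1$ and $\frac1{12}(5\pm\sqrt{73})$. In either case this contradicts $Q_j(k)=0$.

Next, consider any positive $f$ for which $\kappa'=-4Q_j(\kappa)$ on an open interval. On that interval $f^{(m)}=u_m(\kappa)f$, where the polynomials $u_m(k)$ are defined by $u_0=1$ and $u_{m+1}=ku_m-4Q_ju_m'$. By ($\dagger$) and \eqref{eq:Delta},
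\[
\partial_h\Delta_j(0,\ell)=f^{\,j}P_j(\kappa)
\]
there, for a polynomial $P_j$ that is the same for all such $f$. If $k$ is a root of $Q_j$, then $e^{ky}$ is one such $f$, so $P_j(k)\neq0$ by the first paragraph. Thus $P_j$ is not the zero polynomial, and it has no root in common with $Q_j$.

Now suppose that $Z_j$ contains an open interval. On it $\kappa'=-4Q_j(\kappa)$ by \eqref{eq:riccati}, and so $P_j(\kappa)=0$. The continuous function $\kappa$ then takes only finitely many values, so it is constant. Hence $Q_j(\kappa)=0$ as well, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By \eqref{eq:rescale}, it suffices to treat $K_R$. By Lemma~\ref{lem:dets}, both conditions hold on the open subset
\[
\mathcal O=\{p\ne0,\ h>0,\ \Delta_1\Delta_2\ne0\}
\]
of phase space. If $\ell\notin Z_1\cup Z_2$, then $\Delta_1(h,\ell)\Delta_2(h,\ell)\neq0$ for all small $h>0$. So every thermostatic equilibrium with $\ln|p|\notin Z_1\cup Z_2$ lies in the closure of $\mathcal O$. By Lemma~\ref{lem:nowhere}, $Z_1\cup Z_2$ is nowhere dense, so these points are dense among all thermostatic equilibria.
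\end{proof}

\begin{remark}\label{rem:gap}
Let $R(\sigma)=\sigma^{2-2k}$, where $k$ is a root of $Q_1$ (resp.\ $Q_2$). Then $\kappa\equiv k$, and by \eqref{eq:riccati} the iso-energetic (resp.\ Kolmogorov) condition fails at \emph{every} thermostatic equilibrium. A proof of Theorem~\ref{thm:3} must therefore leave the set $\{I=0\}$.

The argument in the arXiv version of \cite{B2} looks for non-degenerate points within that set. It expands the determinants of the degree-four normal form to second order in a momentum displacement $J$. However, the discarded term $I^2J$ already contributes to the Hessian at first order in $J$, and the argument does not apply to these masses. The statement of the theorem is unaffected, as the proof above shows.
\end{remark}

\subsection{The high-temperature limit}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Let $R=\lim_{T\to\infty}R_T$. By \eqref{eq:rescale}, the rescaled Hamiltonian is $K_{R_T}+V/T$, which tends to $K_R$ in $C^r$ on compact sets. Since $R$ is positive and $C^r$, Theorem~\ref{thm:3} with $T=1$ and $\Omega_1=R$ applies to $K_R$.
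\end{proof}

\section{Conclusion}

For Nos\'e's thermostat, both non-degeneracy conditions reduce to the single inequality $\Theta'\neq0$. The value $-1/12$ found in \cite{B2} by a normal form is the value of $t^2-t+\frac16$ at $t=\frac12$, and it comes from the first correction in Stirling's formula for $\Gamma(z+\frac12)$. For a variable mass, the problem reduces to power laws, and one more term of the formula settles those. It would be interesting to know which variable masses are, like the constant ones, non-degenerate on all of $\{p\ne0\}$.

\begin{thebibliography}{99}

\bibitem{BFS} D. Bambusi, A. Fus\`e and M. Sansottera, \emph{Exponential stability in the perturbed central force problem}, arXiv:1705.00576.

\bibitem{BDF} A. Boscaggin, W. Dambrosio and G. Feltrin, \emph{Periodic perturbations of central force problems and an application to a restricted $3$-body problem}, arXiv:2110.11635.

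\bibitem{B1} L. T. Butler, \emph{Invariant tori for the Nos\'e thermostat near the high-temperature limit}, Nonlinearity \textbf{29} (2016); arXiv:1702.02238.

\bibitem{B2} L. T. Butler, \emph{Nos\'e-thermostated mechanical systems on the $n$-torus}, arXiv:1708.09104.

\bibitem{B3} L. T. Butler, \emph{Invariant tori for multi-dimensional integrable hamiltonians coupled to a single thermostat}, arXiv:2107.06830.

\bibitem{C} R. Castelli, \emph{A study of the apsidal angle and a proof of monotonicity in the logarithmic potential case}, arXiv:1309.1594.

\bibitem{LLM} F. Legoll, M. Luskin and R. Moeckel, \emph{Non-ergodicity of the Nos\'e-Hoover thermostatted harmonic oscillator}, arXiv:math/0511178.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\bibitem{Nose} S. Nos\'e, \emph{A unified formulation of the constant temperature molecular dynamics methods}, J. Chem. Phys. \textbf{81} (1984), 511--519.

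\bibitem{RS} P. Rioseco and O. Sarbach, \emph{Phase space mixing in an external gravitational central potential}, arXiv:2005.05988.

\bibitem{R} D. Rojas, \emph{The monotonicity of the apsidal angle using the theory of potential oscillators}, arXiv:1710.08133.

\bibitem{TT} J. Touma and S. Tremaine, \emph{A map for eccentric orbits in non-axisymmetric potentials}, Mon. Not. R. Astron. Soc. \textbf{292} (1997).

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
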